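\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\begin{center}
{\large\bf Finite Differences of the Logarithm of the\\
Solid and Higher-Dimensional Partition Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $p_d(n)$ be the number of $d$-dimensional partitions of $n$. Chen, Wang and Xie proved a conjecture of DeSalvo and Pak which bounds $-\Delta^2\log p_1(n-1)$ by a multiple of $n^{-3/2}$. For $d\ge3$ no formula for the generating function is known, and the leading asymptotic of $\log p_d(n)$ was established only recently. We prove that for every $d\geq3$ and all large $n$,
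$\frac{p_d(n-1)}{p_d(n)}\bigl(1+\frac{(\log n)^C}{n^{(d+2)/(d+1)}}\bigr)>\frac{p_d(n)}{p_d(n+1)}$,
where the power of $n$ is best possible. We also bound all higher differences of $\log p_d(n)$, and we find the asymptotic value of $\Delta^rp_d(n)/p_d(n)$ for every $r$. In particular, Gupta's theorem on the eventual positivity of finite differences holds in every dimension. These results follow from a local formula for $p_d(n+h)/p_d(n)$ whose error is smaller than any power of $1/n$.

\medskip
\noindent{\bf Keywords:} solid partition, higher-dimensional partition, finite difference, log-concavity, discrete Pr\'ekopa--Leindler inequality

\noindent{\bf AMS Classification:} 05A16, 05A20, 11P82, 60C05

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$. A $d$-dimensional partition of $n$ is an array $f\colon\N^d\to\N$ which is weakly decreasing in each coordinate and whose entries have sum $|f|=n$. We write $p_d(n)$ for the number of these arrays, and we put
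\[
Z(t)=\sum_{n\ge0}p_d(n)e^{-tn}\qquad(t>0).
\]
The cases $d=1,2,3$ give ordinary, plane and solid partitions. As usual, $\Delta a(n)=a(n+1)-a(n)$.

The differences of $p(n)=p_1(n)$ are well understood. Gupta \cite{Gup} showed that $\Delta^rp(n)>0$ for each $r$ and large $n$, as predicted by Good, and Odlyzko \cite{Odl} found the threshold asymptotically. Nicolas \cite{Nic} and DeSalvo and Pak \cite{DP} proved that $p(n)$ is log-concave for $n>25$. DeSalvo and Pak also proved a reverse inequality with the factor $1+1/n$, which had been conjectured by Chen. The sharp form that they proposed was obtained by Chen, Wang and Xie \cite{CWX}.

\begin{theo}[Chen, Wang and Xie]\label{cwx}
If $n\ge45$, then
\[
\frac{p(n-1)}{p(n)}\left(1+\frac{\pi}{\sqrt{24}\,n^{3/2}}\right)>\frac{p(n)}{p(n+1)}.
\]
\end{theo}

The same paper gives the eventual sign and a bound for each $\Delta^r\log p(n)$. Tur\'an inequalities of all orders were later proved for $p(n)$ in \cite{GORZ} and for $p_2(n)$ in \cite{OPR}.

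All of this work rests on the product formulas of Euler and MacMahon. For $d\ge3$ the product proposed by MacMahon is incorrect \cite{ABMM}, and no substitute is known. Bhatia, Prasad and Arora \cite{BPA} showed that
\begin{equation}\label{bpa}
\log p_d(n)\asymp n^{d/(d+1)};
\end{equation}
see Yeliussizov \cite{Yel} for explicit constants. The existence of a leading constant is a recent theorem of Kalita and Rolen \cite{KR}.

\begin{theo}[Kalita and Rolen]\label{kr}
For $d\ge3$ there is $A_d>0$ such that $\log Z(t)\sim A_dt^{-d}$ as $t\to0$, and $\log p_d(n)\sim\alpha_dn^{d/(d+1)}$, where $\alpha_d=(d+1)(A_d/d^d)^{1/(d+1)}$.
\end{theo}

The error allowed here is far too large to compare consecutive terms. In this paper we estimate the differences directly, without an asymptotic expansion of $p_d(n)$. Our first result extends Theorem \ref{cwx} to all higher dimensions. Throughout, $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line.

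\begin{theo}\label{main1}
Let $d\ge3$. For all sufficiently large $n$,
\begin{equation}\label{dp}
\frac{p_d(n-1)}{p_d(n)}\left(1+\frac{(\log n)^C}{n^{(d+2)/(d+1)}}\right)>\frac{p_d(n)}{p_d(n+1)},
\end{equation}
and $(d+2)/(d+1)$ cannot be replaced by a larger number. Moreover, for each $r\ge2$ and all sufficiently large $n$,
\begin{equation}\label{higher}
|\Delta^r\log p_d(n)|\le(\log n)^{Cr}n^{-2r/(d+1)}.
\end{equation}
\end{theo}

Thus Chen's inequality with the factor $1+1/n$ eventually holds in every dimension. So does Gupta's theorem, in the following stronger form.

\begin{theo}\label{main2}
For $d\ge3$ and each $r\ge1$, as $n\to\infty$,
\[
\Delta^rp_d(n)\sim\left(\frac{d\,\alpha_d}{d+1}\right)^rn^{-r/(d+1)}\,p_d(n).
\]
\end{theo}

For example, $\log(p_3(n+1)/p_3(n))\sim\frac34\alpha_3n^{-1/4}$. This is the first term of an expansion assumed by Destainville and Govindarajan \cite{DG} in their numerical study of solid partitions.

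Both theorems come from one formula. Let $\beta=\beta(n)$ be the unique solution of $-Z'(\beta)/Z(\beta)=n$.

\begin{theo}\label{local}
Let $d\ge3$. For each sufficiently large $n$ there are real random variables $\xi$ and $\tau$ with
\[
|\xi|\le(\log n)^Cn^{-2/(d+1)},\qquad0\le\tau\le(\log n)^Cn^{-(d+2)/(d+1)},
\]
such that, uniformly for integers $|h|\le\sqrt n$,
\begin{equation}\label{formula}
\frac{p_d(n+h)}{p_d(n)}=\left(1+O(e^{-c\log^2n})\right)\E\,e^{(\beta+\xi)h-\tau h^2}.
\end{equation}
Furthermore,
\begin{equation}\label{saddle}
0\le\log Z(\beta)+\beta n-\log p_d(n)\le(\log n)^Cn^{(d-2)/(d+1)}.
\end{equation}
\end{theo}

We do not decide whether $p_d(n)$ is eventually log-concave, or whether the logarithm in \eqref{dp} can be removed. Theorem \ref{kr} is used only to identify the constant in Theorem \ref{main2}.

The idea of the proof is that near the origin the neighboring entries of a random partition are far apart, so that they behave like real variables. Section 2 gives an entropy inequality. In Section 3 we apply it to a random partition and a translate, and we find a large region in which close entries are rare. In Section 4 we sum over the entries in this region by comparison with Gaussian integrals, which proves Theorem \ref{local}. Theorems \ref{main1} and \ref{main2} are deduced in Sections 5 and 6.

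\section{An entropy inequality for random partitions}

From now on $d\ge3$ is fixed and $n$ is large. Put
\[
L=1/\beta,\qquad\lambda=\log L,\qquad q=e^{-\beta},\qquad Z=Z(\beta),\qquad[k]=1+q+\cdots+q^{k-1}.
\]
By \eqref{bpa} we have $\log Z(t)\asymp t^{-d}$ as $t\to0$. Since $\log Z(t)$ is convex, it follows that $n\asymp L^{d+1}$. We write $A\lesssim B$ for $|A|\le\lambda^CB$, and we call a quantity \emph{negligible} if it is $O(e^{-c\lambda^2})$.

Unless stated otherwise, $f$ is the random partition with law $\PP(f)=q^{|f|}/Z$, so that $\E|f|=n$. Let
\[
\mu(t)=\PP(|f|=t)=p_d(t)q^t/Z,\qquad H(x)=\E f(x).
\]
Points of $\N^d$ are called sites. The unit vectors are $\ee_1,\ldots,\ee_d$, their sum is $\one$, and $Q(x,r)$ is the set of lattice points of $x+[-r,r]^d$. For an \emph{interior} site, that is, a site $x\ge\one$, define
\begin{gather*}
f^+(x)=\min_if(x-\ee_i),\qquad f^-(x)=\max_if(x+\ee_i),\\
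I_x(f)=f^+(x)-f^-(x),\qquad z_x(f)=q^{f^-(x)}[I_x(f)+1].
\end{gather*}
Let $J_x(f)$ be the set of indices $i$ attaining the minimum in $f^+(x)$. Given the other entries, $f(x)$ takes each value $t\in[f^-(x),f^+(x)]$ with probability
\begin{equation}\label{atom}
\frac{q^t}{z_x(f)}\le\frac1{I_x(f)+1}+\beta.
\end{equation}

Let $X$ be any random partition of finite mean size, and let $\Ent(X)$ be its Shannon entropy. Gibbs' inequality says that for a summable weight $w\ge0$,
\begin{equation}\label{gibbs}
\Ent(X)+\E\log w(X)\le\log\sum_gw(g),
\end{equation}
with equality if the law of $X$ is proportional to $w$. Put $F(X)=\Ent(X)-\beta\E|X|$. If $X$ takes values in a set $A$, then $F(X)\le\log(Z\,\PP(A))$, with equality when $X$ is $f$ conditioned on $A$.

Let $S$ be a finite set of interior sites whose coordinate sums have the same parity. No two of them are adjacent. We say that $X$ is \emph{in equilibrium on $S$} if its conditional law, given the entries off $S$, is the same as that of $f$. In this case
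\begin{equation}\label{marg}
F(X)=\Ent(X|_{S^c})-\beta\sum_{x\notin S}\E X(x)+\sum_{x\in S}\E\log z_x(X).
\end{equation}

The \emph{Knothe coupling} of $X$ and $Y$ off $S$ visits the sites outside $S$ in a fixed order. At each site it generates the two entries from their conditional laws, each given its own earlier entries, by evaluating the two quantile functions at one new uniform variable.

For $j\in\{1,2,\ldots,\infty\}$ put
\[
T(a)=\lfloor\min(a,2j)/2\rfloor,\qquad\Phi(a,b)=a-T(a-b),\qquad\Psi(a,b)=b+T(a-b).
\]
The maps $\Phi$ and $\Psi$ are weakly increasing in both variables, vanish at $(0,0)$, increase by one when both variables do, and have sum $a+b$. So they send pairs of partitions to partitions. If $a-b\le2j$, they equal $\lceil(a+b)/2\rceil$ and $\lfloor(a+b)/2\rfloor$.

\begin{theo}\label{exch}
Let $X,Y$ be random partitions of finite mean size which are in equilibrium on $S$ and are Knothe coupled off $S$. Let $X',Y'$ be in equilibrium on $S$ and equal to $\Phi(X,Y),\Psi(X,Y)$ off $S$. Then
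\begin{equation}\label{exchange}
F(X')+F(Y')\ge F(X)+F(Y)+\sum_{x\in S}\E\Gamma_x,\qquad
\Gamma_x:=\log\frac{z_x(X')z_x(Y')}{z_x(X)z_x(Y)}\ge0.
\end{equation}
Suppose that $X-Y\le2j$ at all neighbors of $x\in S$, and let $I\le I^*$ be the numbers $I_x(X),I_x(Y)$ in increasing order. Then
\begin{itemize}
\item[\rm(a)] $\Gamma_x\ge c(I+1)^{-2}$, if $I\le L$ and either $I^*\ge I+2$ or $J_x(X)\cap J_x(Y)=\emptyset$;
\item[\rm(b)] $\Gamma_x\ge\log\bigl(c\min(I^*+1,L)/(I+1)\bigr)$.
\end{itemize}
\end{theo}

For $S=\emptyset$ this is a known entropy form of the discrete Pr\'ekopa--Leindler inequality; see Klartag and Lehec \cite{KL}, Gozlan, Roberto, Samson and Tetali \cite{GRST}, Halikias, Klartag and Slomka \cite{HKS}, and Slomka \cite{Slo}. We shall need the extra terms $\Gamma_x$, and we give a full proof.

\begin{proof}
For $0<y\le1$ we have $-y\log y=\int_0^1\bigl(y(1-h)-(y-h)_+\bigr)\,dh/h$. Hence a weakly increasing integer function $a$ of a uniform variable in $(0,1)$ has entropy
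\[
\int_0^1\operatorname{meas}\{u<1-h:\ a(u+h)\ne a(u)\}\,\frac{dh}h.
\]
Let $a,b$ be two such functions. If one of them increases between $u$ and $u+h$, then so does one of $\Phi(a,b),\Psi(a,b)$. If both increase, then so do both $\Phi(a,b)$ and $\Psi(a,b)$. Therefore $\Ent\Phi(a,b)+\Ent\Psi(a,b)\ge\Ent a+\Ent b$.

Apply this at each step of the coupling, conditionally on all earlier entries of $X$ and $Y$. Conditioning does not increase entropy, so the chain rule gives
\[
\Ent(X'|_{S^c})+\Ent(Y'|_{S^c})\ge\Ent(X|_{S^c})+\Ent(Y|_{S^c}).
\]
With \eqref{marg}, this is the first inequality in \eqref{exchange}.

The intervals available to $X'(x)$ and $Y'(x)$ contain, respectively,
\begin{equation}\label{intervals}
[\Phi(X^-,Y^-),\Phi(X^+,Y^+)]\quad\text{and}\quad[\Psi(X^-,Y^-),\Psi(X^+,Y^+)],
\end{equation}
where $X^\pm,Y^\pm$ are evaluated at $x$. The left endpoints have sum $X^-+Y^-$. The lengths lie between $I$ and $I^*$ and have sum $I+I^*$. Since $[k+1]^2-[k][k+2]=q^k>0$, the sequence $[k]$ is log-concave, and so $\Gamma_x\ge0$.

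Now let $X-Y\le2j$ at the neighbors of $x$. Then the endpoints in \eqref{intervals} are rounded averages, and both lengths are at least $\lfloor(I+I^*)/2\rfloor$. With $k=\lfloor I^*/2\rfloor+1$ we get
\[
e^{\Gamma_x}\ge\frac{[k]^2}{[I+1][I^*+1]}\ge\frac{[k]}{2(I+1)},
\]
which gives (b). If $I^*\ge I+2$, then
\[
e^{\Gamma_x}\ge\frac{[I+2][I^*]}{[I+1][I^*+1]}\ge\frac{[I+2]^2}{[I+1][I+3]}=1+\frac{q^{I+1}}{[I+1][I+3]}.
\]
Finally, suppose that $I^*\le I+1$ and $J_x(X)\cap J_x(Y)=\emptyset$. Then
\[
(X')^++(Y')^+=\min_i(X+Y)(x-\ee_i)>X^++Y^+.
\]
So one of the intervals \eqref{intervals} gains a point on the right, and $e^{\Gamma_x}\ge1+q^{I+2}/[I+2]$. This proves (a).
\end{proof}

Take $S=\emptyset$ and $j=\infty$, and let $X,Y$ be $f$ conditioned on sets $A,A'$. We obtain
\begin{equation}\label{pl}
\PP(A)\,\PP(A')\le\PP\bigl(\lceil(A+A')/2\rceil\bigr)\,\PP\bigl(\lfloor(A+A')/2\rfloor\bigr).
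\end{equation}
Let $U$ be either $I_x(f)$ or $f(x-\ee_i)-f(x)$. Applied to the events $U\ge k-1$ and $U\ge k+1$, inequality \eqref{pl} shows that $\PP(U\ge k)$ is log-concave in $k$; compare Sheffield \cite{She}. Since $\PP(U\ge0)=1$, we conclude that
\begin{equation}\label{tails}
\PP(U\ge k)^{1/k}\ \text{is weakly decreasing for integers }k\ge1.
\end{equation}

We end this section with some rough estimates. Let $\ext(f)$ be the least $k$ such that $f$ vanishes outside $[0,k)^d$, and put $W=\lceil L\lambda^3\rceil^d$.

\begin{prop}\label{basic}
\begin{itemize}
\item[\rm(a)] $\PP(\ext(f)>t)\le dn\,e^{-t/(2L)}$ for $t\in\N$.
\item[\rm(b)] $H(\ell\one)\le CL\log(L/\ell)$ for integers $1\le\ell\le L/2$.
\item[\rm(c)] There is an integer $t$ with $|t-n|\le4W$ and $\mu(t)\ge e^{-C\lambda^2}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V_t=\sum_x(f(x)-t)_+$, and let $k_t=V_t-V_{t+1}$ be the number of entries exceeding $t$. Replace each such entry $a$ by $t+\lceil(a-t)/2\rceil$. This map preserves $k_t$, is at most $2^{k_t}$-to-one, and lowers the size by at least $(V_t-k_t)/2$. Hence $\E\bigl(2^{-k_t}e^{\beta(V_t-k_t)/2}\bigr)\le1$. By Jensen's inequality $\E V_t\le2L\,\E k_t$, and so $\E V_t\le ne^{-t/(2L)}$.

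This bounds $\PP(f(0)>t)$. Part (a) follows, because the law of the diagram $\{(x,t)\in\N^{d+1}:t<f(x)\}$ is symmetric in its $d+1$ coordinates. For (b), use $H(\ell\one)\le t+\ell^{-d}\E V_t$ with $t=\lceil2dL\log(L/\ell)\rceil$.

To prove (c), note that $\PP(|f|\ge t)\le Z(\beta/2)e^{-\beta t/2}\le e^{CL^d-t/(2L)}$. Markov's inequality gives $\PP(|f|\le n)\ge1/(n+1)$. The Cauchy--Schwarz inequality for $(|f|-n+1)_+$ gives $\PP(|f|\ge n)\ge1/\E|f|^2\ge L^{-C}$. So there are $n_1\le n\le n_2\le L^{d+2}$ with $\mu(n_1),\mu(n_2)\ge L^{-C}$.

Suppose that $n_2-n_1>4W$ and $\mu(n_1),\mu(n_2)\ge\alpha\ge e^{-\lambda^{5/2}}$. By (a), each of the two sets $\{|f|=n_i,\ \ext(f)\le\lceil L\lambda^3\rceil\}$ has probability at least $\alpha/2$. Their rounded averages have sizes within $W/2$ of $(n_1+n_2)/2$. By \eqref{pl}, some $t$ in this range has $\mu(t)\ge\alpha/(2W+2)$. Replace $n_1$ or $n_2$ by $t$, keeping $n$ between them. The new difference is at most $5/8$ of the old one, so the process ends after $O(\lambda)$ steps, each of which loses a factor at most $e^{C\lambda}$.
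\end{proof}

\section{A region where the entries are far apart}

For an edge $e=(x,x+\ee_i)$ write $\nabla_eu=u(x)-u(x+\ee_i)$, and let $\|\cdot\|$ be the $\ell^2$ norm. This section is devoted to the following statement.

\begin{theo}\label{region}
There are a set $G\subset[1,L]^d$ of sites and a function $u_0\colon\Z^d\to[0,1]$ vanishing outside $G$ such that
\[
\PP(I_x\ge\lambda^8)\ge\tfrac12\quad(x\in G),\qquad L^d\lesssim\sum_xu_0(x),\qquad\|\nabla u_0\|^2\lesssim L^{d-2}.
\]
\end{theo}

We first choose a scale. By Proposition \ref{basic}(b), $H(\ell_0\one)\le CL\log\lambda$ for $\ell_0=\lceil L\lambda^{-40}\rceil$. So one of the numbers $\ell=4^i\ell_0$ with $0\le i\le10\log\lambda$ satisfies $H(\ell\one)-H(4\ell\one)\le CL$. Fix this $\ell$, and put
\[
M=\lceil L/\ell\rceil,\qquad B=[\ell,4\ell]^d,\qquad B'=[2\ell,3\ell]^d.
\]
Then $\lambda^{25}\le M\le2\lambda^{40}$. Telescoping along the $O(\ell^{d-1})$ lines parallel to $\one$ which meet $B'$, we find
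\begin{equation}\label{drop}
\frac1{|B'|}\sum_{x\in B'}\bigl(H(x-k\one)-H(x+k\one)\bigr)\le CkM\qquad(1\le k\le\ell).
\end{equation}
For interior sites $x$ define
\[
a(x)=\E\min(I_x/M,1),\qquad b_i(x)=\E\bigl((1-I_x/M^2)_+\,1_{\{i\in J_x\}}\bigr).
\]
For $x\ge2\cdot\one$, let $\Theta(x)$ be the least of the numbers $a(x)$, $a(x-\ee_i)$ and $b_i(x)$, where $1\le i\le d$.

The proof of Theorem \ref{region} needs four properties of $\Theta$. The first says that the gaps between entries are neither too small nor too large where $\Theta$ is not small.

\begin{prop}\label{theta}
\begin{itemize}
\item[\rm(a)] If $\Theta(x)\ge\lambda^{-4}$, then $\PP(I_x<\lambda^8)\le\lambda^{-7}$ and $\PP(|J_x|>1)\le C\lambda^{-7}$.
\item[\rm(b)] If $\Theta(x)\ge\delta>0$, then $H(x-\ee_i)-H(x)\le CM^2/\delta$ for all $i$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y$ be $x$ or one of the sites $x-\ee_i$. From $a(y)\ge\lambda^{-4}$ we get $\PP(I_y\ge\lambda^{-4}M/2)\ge\lambda^{-4}/2$. By \eqref{tails},
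\[
\PP(I_y<\lambda^8)\le C\lambda^{12}M^{-1}\log\lambda\le\lambda^{-7}.
\]
Applying \eqref{atom} at $x-\ee_i$, we obtain $\PP(f(x-\ee_i)=f(x-\ee_k))\le C\lambda^{-7}$ for $k\ne i$. This proves (a).

For (b), let $U=f(x-\ee_i)-f(x)$. If $i\in J_x$, then $U\le I_x$. Hence $\PP(U\le M^2)\ge\delta$. By \eqref{tails}, $\PP(U\ge k)\le(1-\delta)^{k/(M^2+1)}$ for $k>M^2$. Now sum over $k$.
\end{proof}

\begin{prop}\label{many}
For each $\gamma>0$ there is $\delta=\delta(\gamma,d)>0$ such that, for large $n$, we have $\Theta(x)\ge\delta$ for all but $\gamma|B'|$ sites $x\in B'$.
\end{prop}

\begin{proof}
Let $S$ be one of the two parity classes of $B$. Off $S$, add to $f$ the partition $M(4d\ell+1-x_1-\cdots-x_d)_+$, whose size is at most $CM\ell^{d+1}$, and put the result in equilibrium on $S$. This increases each $I_x$ with $x\in S$ by $2M$. Since $f$ maximizes $F$, formula \eqref{marg} gives
\[
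\sum_{x\in S}\E\log\frac{[I_x+2M+1]}{[I_x+1]}\le C\beta M\ell^{d+1}\le C\ell^d.
\]
Thus, for fixed $0<\varepsilon<1/2$ and large $n$,
\begin{equation}\label{smallI}
\sum_{x\in B}\PP(I_x\le\varepsilon M)\le\frac{C\ell^d}{\log(1/(2\varepsilon))}.
\end{equation}

Put $k_0=\lceil4\varepsilon^{-2}\rceil+1$. Choose $x$ uniformly in $B'$, independently of $f$, and consider the following conditions, for all $i$ and $k$:
\begin{itemize}
\item[(i)] $I_x>\varepsilon M$ and $I_{x-\ee_i}>\varepsilon M$;
\item[(ii)] $f(x-\ee_i)-f(x)\ge\varepsilon^2M$;
\item[(iii)] $f(x-\one)-f(x+\one)\le M/\varepsilon$;
\item[(iv)] $I_y>\varepsilon M$ for at least half of the sites $y=x-\ee_i+t\ee_k$ with $0<t<k_0$.
\end{itemize}
If $\varepsilon$ is small in terms of $\gamma$ and $d$, they all hold with probability at least $1-\gamma/2$. Indeed, (i) and (iv) follow from \eqref{smallI} and Markov's inequality, and (iii) follows from \eqref{drop}. Given $I_x>\varepsilon M$, condition (ii) fails with probability $O(\varepsilon)$ by \eqref{atom}. So for all but $\gamma|B'|$ sites $x$, conditions (i)--(iv) hold with probability at least $1/2$.

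Fix such a site. By (i), $a(x)$ and $a(x-\ee_i)$ are at least $\varepsilon/2$. Since $I_y\le f(y-\ee_k)-f(y+\ee_k)$, condition (iv) gives $f(x-\ee_i)-f(x-\ee_i+k_0\ee_k)\ge M/\varepsilon$. By (iii), every site $y\ge x-\ee_i$ with $f(y)>f(x)$ therefore lies in $x-\ee_i+[0,k_0)^d$. At these sites replace $f(y)$ by
\[
f(x)+\lfloor(f(y)-f(x))/k_1\rfloor,\qquad k_1=\lceil\varepsilon^{-3}\rceil.
\]
The result is a partition of size at most $|f|$. By (ii) and (iii), it has $i\in J_x$ and $I_x\le M/\varepsilon\le M^2/2$. The map is at most $k_1^{k_0^d}$-to-one, whence $b_i(x)\ge\frac14k_1^{-k_0^d}$.
\end{proof}

The next estimate is the main step. It shows that $\Theta$ seldom changes under a translation.

\begin{prop}\label{shift}
Let $r,j$ be positive integers and let $v=r\ee_k$. The number of sites $x\in B$ satisfying
\begin{equation}\label{jump}
|\Theta(x)-\Theta(x+v)|\ge\lambda^{-4},\qquad H(x-2\cdot\one)-H(x+v+2\cdot\one)\le j
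\end{equation}
is $\lesssim rjL^{d-2}$.
\end{prop}

\begin{proof}
Let $X$ have the law of $f$, and let $Y$ have the law of the partition $x\mapsto f(x+v)$. Then
\[
\PP(Y=g)=q^{|g|}w(g)/Z,
\]
where $w(g)$ is the total weight of the fillings of the slab $0\le x_k<r$ which complete the translate of $g$ to a partition. A filling with sum $t$ has weight $q^t$. The function $w$ is decreasing and depends only on the entries of $g$ on the face $x_k=0$. Let $S$ be a parity class of $[1,L]^d$. Both $X$ and $Y$ are in equilibrium on $S$, and we couple them as in Theorem \ref{exch}.

We claim that $X\ge Y$ off $S$. Holley's theorem \cite{Hol}, in the form given by the four functions theorem \cite{AD}, states that a law $\nu_1$ on a finite distributive lattice stochastically dominates a law $\nu_2$ if
\[
\nu_1(g\vee g')\nu_2(g\wedge g')\ge\nu_1(g)\nu_2(g')\quad\text{for all }g,g'.
\]
It extends to all partitions by restricting to a large box and passing to the limit. Since $w$ is decreasing, the laws of $X$ and $Y$ satisfy this condition. They still do so after conditioning on values at finitely many sites, provided that the values for $X$ are at least those for $Y$. The claim follows by induction along the coupling.

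Apply Theorem \ref{exch} with $jM$ in place of $j$. Let $D$ be the set of sites of the face $x_k=0$ at which $X>0$. On this face $Y'\le Y+jM\,1_D$. So a filling of the slab for $Y$ becomes a filling for $Y'$ when we add $jM$ at the $r|D|$ sites which project onto $D$. Hence $w(Y')\ge q^{rjM|D|}w(Y)$. By \eqref{gibbs},
\[
F(Y')+\E\log w(Y')\le\log Z=F(Y)+\E\log w(Y),\qquad F(X')\le F(X).
\]
Since $\E|D|\lesssim L^{d-1}$ by Proposition \ref{basic}(a), we arrive at
\[
\sum_{y\in S}\E\Gamma_y\le\beta rjM\,\E|D|\lesssim rjL^{d-2}.
\]
Do this for both parity classes, and call $y$ \emph{heavy} if $\E\Gamma_y\ge M^{-5}$. The number of heavy sites is $\lesssim rjL^{d-2}$. It remains to show that \eqref{jump} forces one of $x,x-\ee_1,\ldots,x-\ee_d$ to be heavy.

Suppose that none is heavy, and let $y$ be one of these sites. At each neighbor $z$ of $y$, the variable $X(z)-Y(z)$ is nonnegative and has mean $H(z)-H(z+v)\le j$. So with probability $1-O(1/M)$ we have $X-Y\le2jM$ at all neighbors of $y$. By Theorem \ref{exch}(a) and Markov's inequality for $\Gamma_y$, with probability $1-O(1/M)$ either $I_y(X)$ and $I_y(Y)$ both exceed $M^2$, or
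\[
|I_y(X)-I_y(Y)|\le1\quad\text{and}\quad J_y(X)\cap J_y(Y)\ne\emptyset.
\]
Consequently,
\[
|a(y)-a(y+v)|\le C/M,\qquad b_i(x)\le b_i(x+v)+C/M+\PP(|J_x|>1),
\]
and the last inequality also holds with $x$ and $x+v$ interchanged. The larger of $\Theta(x)$ and $\Theta(x+v)$ is at least $\lambda^{-4}$. Using Proposition \ref{theta}(a) at the corresponding site, we get $|\Theta(x)-\Theta(x+v)|\le C\lambda^{-7}$. This contradicts \eqref{jump}.
\end{proof}

A \emph{line} of a cube is a maximal lattice segment in it parallel to an axis. A line is \emph{rough} if two values of $\Theta$ on it differ by more than $\lambda^{-2}$. For $x\in B'$ and $r\le\ell$, call $Q(x,r)$ \emph{tame} if
\[
H(x-(r+2)\one)-H(x+(r+2)\one)\le rM^3.
\]

\begin{prop}\label{lines}
The total number of rough lines in a family of disjoint tame cubes of radius $r$ is $\lesssim rL^{d-2}$.
\end{prop}

\begin{proof}
Call a pair of sites on a line a \emph{jump} if their values of $\Theta$ differ by at least $\lambda^{-4}$. Give it the weight $t^{-2}$, where $t$ is their distance. By Proposition \ref{shift} with $j=rM^3$, the total weight of the jumps in our cubes is
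\[
\lesssim\sum_{t\le2r}t^{-2}\cdot trL^{d-2}\lesssim rL^{d-2}.
\]
So it suffices to show that each rough line carries weight at least $c$.

Number the sites of the line consecutively, so that $|\Theta(0)-\Theta(k)|>\lambda^{-2}$, and let $2^p\le k<2^{p+1}$. For $0\le i\le p$, choose independent uniform integers $y_i\in[0,2^i)$ and $z_i\in(k-2^i,k]$. The chain $y_0,\ldots,y_p,z_p,\ldots,z_0$ joins $0$ to $k$ in $O(\lambda)$ steps, so one of its steps is a jump. On the other hand, a given pair at distance $t$ is a step with probability at most $C\sum_{i:\,2^{i+1}\ge t}4^{-i}\le Ct^{-2}$. Summing over the jumps proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
Put $\theta=10^{-d}$, and take $\delta$ from Proposition \ref{many} with $\gamma=5^{-d}\theta/10$. Let $R\le\ell$ be a power of two, to be chosen shortly. Call $Q(x,r)$ \emph{active} if $x\in B'$, $r\in\{8,16,\ldots,R\}$, and the cube is tame and has at least $\theta r^{d-1}$ rough lines.

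Choosing greedily in order of decreasing radius, we find disjoint active cubes $Q(x_\nu,r_\nu)$, $\nu\ge1$, such that the cubes $Q(x_\nu,3r_\nu)$ cover every active cube. Proposition \ref{lines}, applied to each radius, gives
\begin{equation}\label{capacity}
\sum_\nu r_\nu^{d-2}\le\lambda^{C_1}L^{d-2},
\end{equation}
where $C_1$ does not depend on $R$. Let $R$ be the largest power of two with $R^2\lambda^{C_1}L^{d-2}\le\ell^d/\lambda$. Then $L\lesssim R=o(\ell)$, and the union $U$ of the cubes $Q(x_\nu,4r_\nu)$ has $o(\ell^d)$ points.

By Proposition \ref{many}, estimate \eqref{drop} and averaging, there is a site $x_0$ with $Q(x_0,3R)\subset B'$ and the following properties. First, $H(x_0-3R\one)-H(x_0+3R\one)\le RM^3$. Second, at most $\theta R^d$ sites of $Q(x_0,2R)$ lie in $U$ or have $\Theta<\delta$. Set
\[
G=Q(x_0,R)\setminus\bigcup_\nu Q(x_\nu,3r_\nu).
\]
We claim that $\Theta(x)\ge\delta/2$ for every $x\in G$.

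Fix $x\in G$. We show by induction on $r=R,R/2,\ldots,8$ that $Q(x,r)$ is tame, and that $\Theta$ takes a value $c_r\ge3\delta/4$ on it such that $|\Theta-c_r|\le d\lambda^{-2}$ outside an exceptional fraction $\theta$ of the cube. The cube $Q(x,R)$ is tame by the choice of $x_0$.

Suppose that $Q(x,r)$ is tame. Since $x\in G$, this cube is not active. Join two independent uniform sites $y,z$ of the cube by changing one coordinate at a time. Each leg of this path lies on a uniformly random line in its direction, so some leg lies on a rough line with probability at most $\theta$. Hence for a suitable $y$ the value $c_r=\Theta(y)$ has an exceptional fraction at most $\theta$. Comparing exceptional sets, we see that $c_R\ge\delta-d\lambda^{-2}$, and that $|c_r-c_{2r}|\le2d\lambda^{-2}$ if $r<R$. There are $O(\lambda)$ radii, so $c_r\ge3\delta/4$.

To pass to $r/2$, choose $y$ uniformly in $x+[-r,-3r/4]^d$ and $z$ uniformly in $x+[3r/4,r]^d$. The probability that $y$ is exceptional or that some leg lies on a rough line is at most $(8^d+4^{d-1})\theta<1$. So for some such $y$ and $z$ there is an increasing path from $y$ to $z$ along which $\Theta\ge\delta/2$. Proposition \ref{theta}(b) gives
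\[
H(y)-H(z)\le CrM^2\le rM^3/2.
\]
Since $3r/4\ge r/2+2$, the cube $Q(x,r/2)$ is tame. This completes the induction.

As $\theta8^{d-1}<1$, the cube $Q(x,8)$ has no rough line. Thus $\Theta(x)\ge c_8-d\lambda^{-2}\ge\delta/2$, as claimed. The first assertion of the theorem now follows from Proposition \ref{theta}(a).

Finally, let $u_0(x)$ be the least of the numbers
\[
\left(1-\frac{|x-x_0|_\infty}R\right)_+\quad\text{and}\quad\min\left\{1,\left(\frac{|x-x_\nu|_\infty}{r_\nu}-3\right)_+\right\},\quad\nu\ge1.
\]
This function vanishes outside $G$ and is at least $1/2$ on $Q(x_0,R/2)\setminus U$. Hence $\sum u_0\ge R^d/4$. By \eqref{capacity}, $\|\nabla u_0\|^2\le C(R^{d-2}+\sum_\nu r_\nu^{d-2})\lesssim L^{d-2}$.
\end{proof}

\section{Proof of Theorem \ref{local}}

We shall write $p_d(t)$ as an integral of Gaussian sums. Two ideas are borrowed from statistical mechanics. One is to represent a gradient model as a mixture of Gaussian fields, as in Biskup and Koteck\'y \cite{BK}. The other is to deform a configuration slowly while moving clusters of nearly tight constraints rigidly, as in Richthammer \cite{Ric} and Mi{\l}o\'s and Peled \cite{MP}.

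Take $G$ and $u_0$ from Theorem \ref{region}, and put
\[
\kappa=\lceil\lambda\rceil,\qquad s=\lambda^3,\qquad K=\lambda^6.
\]
Let $\mathcal E$ be the set of edges with an endpoint in $G$. In this section gradients are vectors indexed by $\mathcal E$. Given a partition $f$, let $y=\nabla f+\zeta$, where the $\zeta_e$ are independent centered normal variables of variance $s^2$.

An edge $e\in\mathcal E$ is \emph{frozen} if $y_e<K$, and \emph{unfrozen} otherwise. The frozen edges divide the sites into connected \emph{clusters}. A cluster is \emph{free} if it lies in $G$ and has at most $\kappa$ sites. A real array is \emph{admissible} if it is constant on each free cluster and zero elsewhere. These notions depend only on $y$.

The \emph{label} $\omega$ consists of $y$ together with the class of $f$ modulo admissible integer arrays. An integer array in this class is a partition exactly when its gradient is nonnegative on the unfrozen edges. Define
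\begin{equation}\label{Nomega}
N_\omega(t)=(2\pi s^2)^{-|\mathcal E|/2}\sum_f\exp\left(-\frac{\|\nabla f-y\|^2}{2s^2}\right),
\end{equation}
where $f$ runs over the partitions of $t$ in the class. Let $d\omega$ be Lebesgue measure in $y$ and counting measure in the class. Then
\begin{equation}\label{mixture}
p_d(t)=\int N_\omega(t)\,d\omega.
\end{equation}
Moreover, $N_\omega(t)\,d\omega/p_d(t)$ is the law of the label of a uniformly random partition of $t$.

Let $\mathcal A_t$ be the affine space of real arrays with sum $t$ which differ from the members of the class by admissible arrays. Let $f_t$ be the point of $\mathcal A_t$ which minimizes $\|\nabla f_t-y\|$. We call $\omega$ \emph{good for $t$} if the following conditions hold.
\begin{itemize}
\item[(G1)] Some free cluster consists of a single site $x_*$.
\item[(G2)] Some admissible array $v$ has $\sum v=1$, $\|\nabla v\|^2\lesssim L^{-d-2}$ and $\max_e|\nabla_ev|\le1/(5W)$.
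\item[(G3)] $\nabla_ef_t\ge K/2$ for every unfrozen edge $e$.
\end{itemize}
Under (G1), the arrays $\varphi_D=1_D-|D|\,1_{\{x_*\}}$, where $D$ runs over the other free clusters, form a basis of the lattice of admissible integer arrays with sum zero. They satisfy $|\nabla_e\varphi_D|\le\kappa+1$ and $1\le\|\nabla\varphi_D\|^2\le C\kappa^2$.

We prove two propositions. The first evaluates $N_\omega$ for good labels, and the second shows that nearly all labels are good.

\begin{prop}\label{eval}
If $\omega$ is good for $t$, then there are real numbers $b$ and $0\le\tau\lesssim L^{-d-2}$ such that
\begin{align}
N_\omega(t+h)&=\bigl(1+O(e^{-c\lambda^2})\bigr)N_\omega(t)\,e^{bh-\tau h^2}&&(|h|\le2\sqrt n),\label{near}\\
N_\omega(t+h)&\ge N_\omega(t)\exp\bigl(bh-\lambda^CL^{d-2}\bigr)&&(|h|\le5W).\label{far}
\end{align}
\end{prop}

\begin{proof}
We begin with a standard smoothing property of lattice Gaussians; compare \cite{MR}. Poisson summation gives
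\begin{equation}\label{poisson}
\sum_{k\in\Z}e^{-(k-a)^2/(2\sigma^2)}=\sigma\sqrt{2\pi}\sum_{k\in\Z}e^{-2\pi^2\sigma^2k^2}\cos2\pi ka.
\end{equation}
For $\sigma\ge\lambda$, the left side equals the corresponding integral up to a negligible relative error, uniformly in $a$. The same is true of $\sum_{z\in\Z^k}\exp(-\frac12(z-a)^{\mathsf T}A(z-a))$, if $k\le L^d$ and $A$ is positive definite with diagonal entries at most $\lambda^{-2}$. To see this, replace the sums by integrals one at a time. Each integration replaces $A$ by a Schur complement, whose diagonal entries are no larger.

Apply this in the basis $\varphi_D$. For any $g\in\mathcal A_{t+h}$, the sum of $\exp(-\|\nabla(f-g)\|^2/(2s^2))$ over all integer points $f\in\mathcal A_{t+h}$ is, up to a negligible relative error, a number independent of $g$ and $h$. Let $\nu_g$ be the probability measure proportional to these weights. Completing the square only moves the center, so under $\nu_g$ we have $\E\exp\langle\nabla(f-g),a\rangle\le2e^{s^2\|a\|^2/2}$ for every vector $a$. Therefore
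\begin{equation}\label{subg}
\nu_g\bigl(\langle\nabla(f-g),a\rangle>zs\|a\|\bigr)\le2e^{-z^2/2}\qquad(z>0).
\end{equation}
In particular, if $\nabla_eg\ge K/3$ on the unfrozen edges, then $f$ is a partition except with negligible $\nu_g$-probability.

By minimality, $\nabla f_t-y$ is orthogonal to the gradients of admissible arrays with sum zero. So there is a number $b$ with $\langle\nabla f_t-y,\nabla u\rangle=-s^2b\sum u$ for all admissible $u$. Let $v$ be admissible with sum one, and put $g=f_t+hv$. For $f\in\mathcal A_{t+h}$ we have
\begin{equation}\label{square}
\begin{split}
\|\nabla f-y\|^2={}&\|\nabla f_t-y\|^2-2s^2bh+h^2\|\nabla v\|^2\\
&+2h\langle\nabla(f-g),\nabla v\rangle+\|\nabla(f-g)\|^2.
\end{split}
\end{equation}

First let $v$ minimize $\|\nabla v\|$, and put $\tau=\|\nabla v\|^2/(2s^2)$. The inner product in \eqref{square} then vanishes. By (G2), $\tau\lesssim L^{-d-2}$, and $|h|\,\|\nabla v\|\le1$ for $|h|\le2\sqrt n$. By (G3), $\nabla_eg\ge K/3$ on the unfrozen edges. Substituting \eqref{square} into \eqref{Nomega} gives \eqref{near}.

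Next take $v$ from (G2), and let $|h|\le5W$. Again $\nabla_eg\ge K/3$ on the unfrozen edges. By \eqref{subg}, with $\nu_g$-probability at least $1/2$ the array $f$ is a partition and $h\langle\nabla(f-g),\nabla v\rangle\le3s|h|\,\|\nabla v\|$. Hence
\[
N_\omega(t+h)\ge\tfrac14N_\omega(t)\exp\left(bh-\frac{h^2\|\nabla v\|^2}{2s^2}-\frac{3|h|\,\|\nabla v\|}s\right).
\]
Since $W^2\|\nabla v\|^2\lesssim L^{d-2}$, this proves \eqref{far}.
\end{proof}

\begin{prop}\label{good}
Suppose that $\mu(t)\ge e^{-m}$, where $L\le m\lesssim L^{d-2}$. Then the label of a uniformly random partition of $t$ is good for $t$, except with negligible probability. The power of $\lambda$ implied in {\rm(G2)} depends only on $d$ and on the power implied in the bound for $m$.
\end{prop}

\begin{proof}
We first estimate the frozen clusters under $\PP$. Let $S\subset G$ be a set of sites of one parity, and let $A$ be the event that $I_x<\lambda^7$ for all $x\in S$. It depends only on the entries off $S$. Apply Theorem \ref{exch} with $j=\infty$, taking for $X$ the partition $f$ conditioned on $A$, and for $Y$ a copy of $f$. At each $x\in S$ we have $I_x(Y)\ge\lambda^8$ with probability at least $1/2$, and then $\Gamma_x\ge\log(c\lambda)$ by part (b). Since $F(X')+F(Y')\le2\log Z$, we get
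\begin{equation}\label{peierls}
\PP(A)\le(c\lambda)^{-|S|/2}.
\end{equation}

Call a site of $G$ \emph{marked} if it meets a frozen edge. A frozen edge has $\nabla_ef<2K$ or $\zeta_e<-K$. Given the entries off $S$, the sites of $S$ are marked independently. By \eqref{atom}, a site with $I_x\ge\lambda^7$ is marked with conditional probability at most $C/\lambda$. Summing \eqref{peierls} over the subsets of $S$, we see that all sites of $S$ are marked with probability at most $(C/\lambda+(c\lambda)^{-1/2})^{|S|}$. Passing to the larger parity class, we obtain for an arbitrary set $S\subset G$ that
\begin{equation}\label{marked}
\PP(\text{all sites of $S$ are marked})\le\lambda^{-|S|/5}.
\end{equation}

Let $\Pi$ be the union of those nearest-neighbor components of the marked set which have at least $\kappa$ sites. There are at most $C^k$ possible sets $\Pi$ of size $k$. Indeed, such a set has at most $k/\kappa$ components, so a root for each component can be chosen in at most $kL^{dk/\kappa}\le C^k$ ways. The set is then determined by a search from the roots which tests at most $2dk$ sites. By \eqref{marked}, $\PP(|\Pi|\ge2m)\le e^{-2m}$. Since $L^d\lesssim|G|$, the probability that all of $G$ is marked is also at most $e^{-2m}$.

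Now condition on $|f|=t$. Except with probability $2e^{-m}$, we have $|\Pi|<2m$, and some site of $G$ is unmarked. The latter gives (G1).

To obtain (G2), let $\rho\ge\kappa$ be an integer with $\rho\lesssim1$. Let $u_1$ be $u_0$ with its values on $\Pi$ replaced by zero. Let $u_2(x)$ be the minimum of $u_1$ on $Q(x,2\rho)$, and let $u_3(x)$ be the average of $u_2$ on $Q(x,\rho)$. Then $|\nabla_eu_3|\le1/\rho$, and
\[
\|\nabla u_3\|^2\le\|\nabla u_2\|^2\le C\rho^d\|\nabla u_1\|^2\le C\rho^d\bigl(\|\nabla u_0\|^2+2d|\Pi|\bigr)\lesssim L^{d-2}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum u_0-\sum u_3=\sum(u_0-u_2)\le|\Pi|+C\rho^d\sum_e|\nabla_eu_1|\lesssim L^{d-1}.
\]
If $u_3(x)>0$, then $Q(x,\kappa)\subset G\setminus\Pi$. In this case the cluster of $x$ is free. Otherwise it would contain a connected set of $\kappa$ marked sites including $x$, and $x$ would lie in $\Pi$.

Define $u$ on each free cluster to be the maximum of $u_3$ on that cluster, and put $u=0$ elsewhere. Then $u$ is admissible, $u\ge u_3$, and each $u(x)$ is a value of $u_3$ at a site within $\kappa$ steps of $x$. So $|\nabla_eu|\le(2\kappa+1)/\rho$ and $\|\nabla u\|^2\lesssim L^{d-2}$. Also $\sum u\ge\frac12\sum u_0$, and this lower bound does not involve $\rho$. If $\rho$ is a sufficiently large power of $\kappa$, then $v=u/\sum u$ satisfies (G2).

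It remains to prove (G3). Given $\omega$, call $f$ \emph{quiet} if $|\nabla_ef-y_e|\le\lambda^4$ for all $e\in\mathcal E$. By the Gaussian tail bound for $\zeta$ and Markov's inequality, all labels outside a set of negligible probability have the property that
\begin{equation}\label{quiet}
\E\Bigl(\bigl(1+{\textstyle\sum_e}|\nabla_ef-y_e|\bigr)1_{\{f\text{ not quiet}\}}\Bigm|\omega\Bigr)\ \text{is negligible}.
\end{equation}
Fix such a label satisfying (G1). The conditional law of $f$ is proportional to the terms of \eqref{Nomega}.

Let $\varphi=\varphi_D$, and divide the integer points of $\mathcal A_t$ into progressions $f+\Z\varphi$. Suppose that a progression contains a quiet partition $f$. The weight of $f+k\varphi$ is proportional to $e^{-(k-a)^2/(2\sigma^2)}$, where
\[
\sigma=\frac s{\|\nabla\varphi\|}\in[\lambda,s],\qquad\langle\nabla(f+k\varphi)-y,\nabla\varphi\rangle=\|\nabla\varphi\|^2(k-a).
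\]
Since $\nabla\varphi$ has integer entries, $\sum_e|\nabla_e\varphi|\le\|\nabla\varphi\|^2$, and so $|a|\le\lambda^4$. All the arrays with $|k|\le3\lambda^4$ are partitions, because $K-\lambda^4-3\lambda^4(\kappa+1)>0$. Thus only terms with $|k-a|\ge2\lambda\sigma$ can be missing. By \eqref{poisson} and its derivative in $a$, the mean of $k-a$ on this progression is negligible. The progressions with no quiet partition are controlled by \eqref{quiet}. Writing $\bar f=\E(f\mid\omega)$, we conclude that $\langle\nabla\bar f-y,\nabla\varphi_D\rangle$ is negligible, uniformly in $D$.

The array $w=\bar f-f_t$ is admissible and has sum zero. So $w=\sum_Dw_D\varphi_D$, where $w_D$ is its value on $D$. As $w$ vanishes outside $G$, we have $|w_D|\le\sum_e|\nabla_ew|\le L^d\|\nabla w\|$. By the orthogonality property of $f_t$,
\[
\|\nabla w\|^2=\langle\nabla\bar f-y,\nabla w\rangle\le CL^{2d}e^{-c\lambda^2}\|\nabla w\|.
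\]
Hence $\|\nabla w\|\le1$. By \eqref{quiet}, each unfrozen edge satisfies $\nabla_ef_t\ge y_e-\lambda^4-2\ge K/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $t$ and $m$ be as in Proposition \ref{good}, and let $\E_t$ denote expectation over the label of a uniformly random partition of $t$. By \eqref{mixture} and \eqref{far}, there is $m'$ with $m\le m'\lesssim L^{d-2}$ such that
\begin{equation}\label{spread}
1\ge\mu(t+h)\ge e^{-m'}\,\E_t\bigl(1_{\{\omega\text{ good for }t\}}\,e^{(b-\beta)h}\bigr)\qquad(|h|\le5W).
\end{equation}
Call a good label \emph{typical for $t$} if $|b-\beta|\le2m'/W$. Note that $2m'/W\lesssim L^{-2}$. Taking $h=\pm W$ in \eqref{spread} and using Markov's inequality, we see that the label is typical except with negligible probability. Inserting this into \eqref{spread} gives
\begin{equation}\label{lower}
\mu(t+h)\ge\tfrac12e^{-11m'}\qquad(|h|\le5W).
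\end{equation}

We use this argument twice. First take the integer $t$ of Proposition \ref{basic}(c), with $m=L$. This is allowed since $d\ge3$. Then \eqref{lower} yields a number $m_1$ with $L\le m_1\lesssim L^{d-2}$ such that $\mu(t)\ge e^{-m_1}$ whenever $|t-n|\le W$. The case $t=n$ is \eqref{saddle}.

Next apply the argument with $m=m_1$ to every $t$ with $|t-n|\le\sqrt n$. Let $\Omega$ be the set of labels which are typical for at least one of these $t$. Then
\[
p_d(n+h)=\bigl(1+O(e^{-c\lambda^2})\bigr)\int_\Omega N_\omega(n+h)\,d\omega\qquad(|h|\le\sqrt n).
\]
For $\omega\in\Omega$, take the least such $t$ and the corresponding numbers $b,\tau$. Put $\xi=b-\beta-2\tau(n-t)$. Then $\xi\lesssim L^{-2}$, and \eqref{near} gives
\[
N_\omega(n+h)=\bigl(1+O(e^{-c\lambda^2})\bigr)N_\omega(n)\,e^{(\beta+\xi)h-\tau h^2}\qquad(|h|\le\sqrt n).
\]
Give $\Omega$ the probability measure proportional to $N_\omega(n)\,d\omega$. Since $L\asymp n^{1/(d+1)}$, we obtain \eqref{formula}.
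\end{proof}

\section{Upper bounds for the differences of $\log p_d(n)$}

With $\xi$ and $\tau$ as in Theorem \ref{local}, consider the entire function $\psi(z)=\E\,e^{\xi z-\tau z^2}$. Formula \eqref{formula} reads
\begin{equation}\label{logform}
\log p_d(n+h)=\log p_d(n)+\beta h+\log\psi(h)+O(e^{-c\lambda^2}).
\end{equation}
In particular,
\begin{equation}\label{first}
\Delta\log p_d(n)=\beta+O(\lambda^CL^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
The Cauchy--Schwarz inequality gives $\psi(1)\psi(-1)\ge(\E e^{-\tau})^2$. By \eqref{logform},
\[
-\Delta^2\log p_d(n-1)\le2\sup\tau+O(e^{-c\lambda^2})\le\lambda^CL^{-d-2}.
\]
Exponentiating and enlarging $C$, we obtain \eqref{dp}.

By \eqref{first}, $\Delta\log p_d(n)\asymp n^{-1/(d+1)}$. So for a suitable constant integer $k$ and all large $N$,
\[
\sum_{N\le n<kN}-\Delta^2\log p_d(n)=\Delta\log p_d(N)-\Delta\log p_d(kN)\ge cN^{-1/(d+1)}.
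\]
Hence $-\Delta^2\log p_d(n)\ge cn^{-(d+2)/(d+1)}$ for infinitely many $n$, and the exponent in \eqref{dp} cannot be increased.

Finally, for a suitable $C$ we have $|\psi(z)-1|\le1/2$ in the complex disc $|z|\le L^2\lambda^{-C}$. There $\log\psi$ is analytic and bounded. By Cauchy's estimate, its $r$th derivative on $[0,r]$ is $O_r(\lambda^{Cr}L^{-2r})$. An $r$th difference at $0$ is an average of $r$th derivatives over $[0,r]$. Thus \eqref{higher} follows from \eqref{logform} for $r\ge2$.
\end{proof}

\section{The positivity of $\Delta^rp_d(n)$}

We conclude with the differences of $p_d(n)$ itself. The following estimate shows that they are eventually positive, and it does not depend on Theorem \ref{kr}.

\begin{theo}\label{positive}
For $d\ge3$ and each $r\ge1$,
\[
\Delta^rp_d(n)=\beta^rp_d(n)\left(1+O_r\left(\frac{(\log n)^C}{n^{1/(d+1)}}\right)\right).
\]
\end{theo}

\begin{proof}
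We have $\xi/\beta\lesssim L^{-1}$ and $\tau/\beta^2\lesssim L^{-d}$. Hence, uniformly for real $0\le h\le r$,
\[
\frac{d^r}{dh^r}\,e^{(\beta+\xi)h-\tau h^2}=\beta^r\bigl(1+O_r(\lambda^C/L)\bigr).
\]
The same estimate holds for the $r$th difference at $h=0$. Now take expectations and use \eqref{formula}. The error in that formula contributes $O_r(e^{-c\lambda^2})$, which is $o(\beta^{r+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $\log Z(t)$ is convex, the relation $\log Z(t)\sim A_dt^{-d}$ of Theorem \ref{kr} may be differentiated. This gives $n\sim dA_d\beta^{-d-1}$, that is,
\[
\beta\sim\left(\frac{dA_d}n\right)^{1/(d+1)}=\frac{d\,\alpha_d}{d+1}\,n^{-1/(d+1)}.
\]
The result follows from Theorem \ref{positive}.
\end{proof}

\end{document}
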